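# Sharp thresholds for the sign problem of configuration path integral Monte Carlo for the electron gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Configuration path integral Monte Carlo (CPIMC) supplies reference data for the dense uniform electron gas, but its range of applicability has been known only from simulations. Here we determine it analytically for $N$ spin polarized electrons at any fixed reduced temperature $\Theta>0$, including the complete basis set limit. The direct method has a first-order threshold at $Nr_s=\text{const}$, given by an explicit variational formula. The average sign is $1-O(1/N)$ below the threshold and exponentially small above it. At fixed density its logarithm is of order $-r_s^2N^3$. We then introduce a kink potential whose bias is rigorously bounded at every density. It extends the range with a sign of order one from $r_s\sim N^{-1}$ to $r_s\sim N^{-2/3}$, with errors below $\exp(-N^{2/3}/3)$. The exponent $2/3$ is optimal for this potential.

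## 1 Introduction

Models of warm dense matter, from planetary interiors to fusion capsules, need the thermodynamics of degenerate electrons as input [1]. At high density, path integral Monte Carlo in coordinate space fails because of the fermion sign problem. CPIMC [2] samples paths of Slater determinants instead, and is exact for the ideal Fermi gas. Schoof, Groth and Bonitz [3] applied it to the uniform electron gas. For $N=4$ they obtained benchmark energies and found that the average sign $\langle s\rangle$ falls quickly beyond a temperature dependent value of the Brueckner parameter $r_s$. They also found that $\langle s\rangle$ can depend strongly on the basis size $N_B$.

Later simulations reached $N=33$ [4,5]. There, at $\Theta=k_BT/E_F=0.125$, the mean number of excitations ("kinks") per path jumps from below 1 to about 200 near $r_s=0.4$, and the sign is lost [5]. Lower densities were reached by penalizing paths with many kinks and extrapolating in the penalty [4,5], or by omitting sign changing updates [6]. The errors of both approaches are assessed empirically. It is known that the severity of a sign problem is governed by a sign-free reference Hamiltonian [7], and that phase transitions of this reference system show up in the sign [8]. Polynomial cost has been established for expansions of weakly interacting lattice fermions [9,10], but those results do not cover the Coulomb gas in a complete basis. To our knowledge, neither the position of the CPIMC threshold nor an error bound for a kink potential has been derived.

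Here we derive both. Theorem 1 locates the threshold of direct CPIMC for large $N$ and explains the jump. Theorem 2 gives the dependence of the sign on $N$, $r_s$ and $N_B$ well beyond the threshold. Theorem 3 moves the threshold by a factor of order $N^{1/3}$, with a guaranteed error and no extrapolation. All results are analytical.

## 2 Configuration path integral Monte Carlo and its sign-quenched ensemble

We consider $N\ge2$ spin polarized electrons in a periodic cube, in the canonical ensemble. Wave numbers are measured in $k_F$ and energies in $E_F$, so that $\beta=1/\Theta$. The wave vectors form the lattice $h\mathbb Z^3$ with $h^3=4\pi/3N$. The basis consists of the $N_B\ge10N$ shortest ones. Without the Madelung constant, $H=T+V$, where $T=\sum_kk^2\hat n_k$ and $V$ is the projection of $\sum_{i<j}v(x_i-x_j)$ onto the basis, with

$$v(x)=g\sum_{q\ne0}\frac{e^{iq\cdot x}}{q^2},\qquad g=\gamma h^6,\qquad \gamma=\frac{3Nr_s}{4\pi^3(9\pi/2)^{1/3}}\approx0.0100\,Nr_s. \tag{1}$$

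The letters $c,C$ denote positive constants that depend only on $\Theta$, unless indicated otherwise, and may change from line to line. We write $a\asymp b$ for $ca\le b\le Ca$. Thus $g\asymp r_s/N$ and $h\asymp N^{-1/3}$.

CPIMC splits $H$ into its diagonal and off-diagonal parts in the determinant basis,

$$D=T-X,\qquad Y=V+X,\qquad X=\frac g2\sum_{k\ne k'}\frac{\hat n_k\hat n_{k'}}{|k-k'|^2}.$$

The expansion in $Y$ gives $Z=\operatorname{Tr}e^{-\beta H}=\sum_KZ_K$ [3]. Here $Z_K$ sums the weight $(-1)^Ke^{-\int_0^\beta D\,d\tau}\prod Y$ over closed paths with $K$ kinks. In particular, $Z_0=\operatorname{Tr}e^{-\beta D}$ and $Z_1=0$. Paths with $K=0$ or $K=2$ have positive weight.

The simulation samples the modulus of the weight. We denote the corresponding sums by $Z'_K$ and averages by $\langle\cdot\rangle'$. Then

$$\langle s\rangle=Z/Z',\qquad Z'=\sum_KZ'_K=\operatorname{Tr}e^{-\beta(D-A)},$$

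where the matrix elements of $A$ are the moduli of those of $Y$. In terms of hard-core boson operators $b_i=b_{k_i}$,

$$A=\frac g4\sum_{k_1+k_2=k_3+k_4}W\,b_1^\dagger b_2^\dagger b_3b_4,\qquad W=\left|\frac1{|k_1-k_3|^2}-\frac1{|k_1-k_4|^2}\right|, \tag{2}$$

with four distinct orbitals in each term. The sampled system is therefore an attractive Bose gas with a hard core in momentum space.

We will also need a truncated operator $A_\delta$, with kernel $W_\delta=\chi_\delta W$. Here $0\le\chi_\delta\le1$ is a product of continuous cutoffs in the $|k_i|$, $|k_1-k_3|$ and $|k_1-k_4|$. It equals 1 if all $|k_i|\le1/\delta$ and both differences are at least $\delta$. It vanishes if some $|k_i|\ge2/\delta$ or one difference is at most $\delta/2$. Then $W_\delta$ is continuous, has compact support, and vanishes when two momenta coincide.

**Lemma 1.** *Let $Z_{\rm id}=\operatorname{Tr}e^{-\beta T}$ and $0<\delta<1$. Then*

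$$0\le X\le C\gamma,\qquad V\ge-C\gamma, \tag{3}$$

$$A,\ \pm Y\le C\gamma\sum_k(1+|k|)\hat n_k,\qquad \pm(A-A_\delta)\le C\gamma\delta^{1/2}(T+N), \tag{4}$$

$$|\ln Z_{\rm id}|\le CN,\qquad Z_{\rm id}\le Z_0\le Z\le e^{C\gamma}Z_{\rm id}. \tag{5}$$

*Proof.* For any set of at most $N$ orbitals $k'\ne k$,

$$\sum_{k'}g\,|k-k'|^{-2}\le Cgh^{-2}N^{1/3}\le Cr_s. \tag{6}$$

This bounds $X$. Let $\Omega=(2\pi/h)^3$, and let $G_t(x)=\Omega^{-1}\sum_ke^{-tk^2+ik\cdot x}>0$ be the heat kernel of the cell. We have $v=v_1+g\int_0^1(\Omega G_t-1)\,dt$, where $v_1$ has the positive Fourier coefficients $ge^{-q^2}/q^2$. Hence $V\ge-\frac N2v_1(0)-\frac{N^2}2g\ge-C\gamma$.

For (4) we use a weighted Schur test, as in Ref. [11]. Put $\omega_{12}=2+k_1^2+k_2^2$. In any state, and equally for fermion operators,

$$2|\langle b_1^\dagger b_2^\dagger b_3b_4\rangle|\le\frac{\omega_{12}}{\omega_{34}}\langle\hat n_1\hat n_2\rangle+\frac{\omega_{34}}{\omega_{12}}\langle\hat n_3\hat n_4\rangle .$$

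Set $u=(k_1-k_2)/2$, $u'=(k_3-k_4)/2$ and $m^2=1+|k_1+k_2|^2/4$. Then $\omega_{12}=2(m^2+u^2)$, $\omega_{34}=2(m^2+u'^2)$ and $k_1-k_3=u-u'$. Comparing the sum with an integral and rescaling gives

$$h^3\sum_{k_3\ne k_1}|k_1-k_3|^{-2}\,\omega_{34}^{-a}\le C\omega_{12}^{1/2-a},\qquad a=\tfrac34,\ 1.$$

The same holds with $k_3$ and $k_4$ exchanged. The case $a=1$ bounds $A$ and $\pm Y$ by $Cgh^{-3}\sum\omega_{12}^{1/2}\hat n_1\hat n_2$, which gives the first part of (4).

Where some $|k_i|>1/\delta$, insert $1\le\delta^{1/2}(\omega_{12}^{1/4}+\omega_{34}^{1/4})$ and use both values of $a$. Where a momentum transfer is below $\delta$, use unit weights and $h^3\sum_{0<|q|<\delta}q^{-2}\le C\delta$. This gives the second part.

Finally, $e^{-CN}\le Z_{\rm id}\le(\sum_ke^{-\beta k^2})^N/N!\le e^{CN}$. The remaining inequalities in (5) follow from (3) and Peierls' inequality. ∎

The next estimate controls the paths order by order, uniformly in the basis size.

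**Lemma 2.** *For $r_s\le1$ and all $K\ge2$,*

$$Z'_K\le Z_0\,\big[Cr_s(N^{2/3}+K)\big]^K. \tag{7}$$

*If also $K\le N/2$ and $N$ exceeds an absolute constant $N_0$, then*

$$Z'_K\ge Z_0\,\big(c\,r_sN^{2/3}\big)^K. \tag{8}$$

*Proof.* We first separate the electrons that take no part in any kink, and then bound the rest diagrammatically.

1. *Spectators.* Let $Z_0(M)$ be $Z_0$ for $M\le N$ electrons, at unchanged $g$, $h$ and basis. Adding an electron in orbital $k$ changes $D$ by $k^2-O(1)$, by (6). At least $N$ of the lowest $2N$ orbitals are available for it, and $\sum_ke^{-\beta k^2}\le CN$. Therefore
$$M\,Z_0(M)\asymp N\,Z_0(M-1). \tag{9}$$
Call an orbital active if its occupation changes along the path. There are at most $2K$ active orbitals, and they hold a constant number $j\le2K$ of electrons. By (6), these electrons add at most $Cj$ to $X$. The sum over the other electrons thus contributes at most $C^jZ_0(N-j)\le C^KZ_0$.

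2. *Diagrams.* Label the kinks, so that their times range freely over $[0,\beta)$, with a factor $1/K!$. Bound $W$ by the sum of its two terms. A kink then consists of two vertices joined by a line $g/q^2$, $q\neq0$. Each occupied interval of an active orbital runs forward in periodic time from a vertex $a$ to a vertex $\pi(a)$ of another kink. It has a duration $t_a\in(0,\beta)$ and weight $e^{-t_ak_a^2}$. Dropping the exclusion principle gives
$$Z'_K\le\frac{C^KZ_0}{K!}\sum_\pi I(\pi),\qquad I(\pi)=\int d^K\tau\sum_{\{k_a\}}\ \prod_{\rm lines}\frac g{q^2}\ \prod_ae^{-t_ak_a^2}. \tag{10}$$
Here $\pi$ is a permutation of the $2K$ vertices, and momentum is conserved at each kink. We call the cycles of $\pi$ loops. The value $I$ factorizes over connected components. Consider a component with $m$ lines and $\ell$ loops. Every loop has at least two vertices, so $\ell\le m$, and $m\ge2$.

3. *Rings.* If $\ell=m$, the component is a ring and all lines carry the same $\pm q$. By Hölder's inequality each loop gives at most $\sum_ke^{-\beta k^2}\le CN$. Hence
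$$I\le(CN)^m\sum_{q\ne0}(g/q^2)^m\le(Cr_sN^{2/3})^m .$$

4. *Other components.* For $\ell<m$ we pass to position space. Intervals become kernels $G_{t_a}$ and lines become $v$. We use $|v(x)|\le Cr_s/|x|$, where $|x|$ is the periodic distance. Choose $\ell-1$ lines that connect all loops, and remove the other lines one at a time.

   Let $x$ be one end of the line being removed and $x'$ its other end. Let $y,y'$ be the neighbors of $x$ on its loop, at durations $t,t'$. As a function of $x$, the product $G_t(x-y)G_{t'}(y'-x)$ is a positive combination of periodized Gaussians of variance $2tt'/(t+t')\ge\min(t,t')$. Therefore
$$\int G_t(x-y)\,G_{t'}(y'-x)\,|v(x-x')|\,dx\le Cr_s\big(1+t^{-1/2}+t'^{-1/2}\big)\,G_{t+t'}(y'-y).$$
The point $x'$ is then integrated out with the semigroup property, unless it is the last point left.

   If the neighbor belongs to another remaining line, $t$ is at least the periodic distance between the times of the two lines. If the neighbor is $x'$ itself, then $t\ge\beta$. The same applies to $t'$. Integrating the times in the order of removal therefore gives a factor $Cr_s$ for each of the $m-\ell+1$ removed lines.

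   What remains is a tree of loops, which we integrate from the leaves. The total duration of a loop is a positive multiple of $\beta$, so each loop gives at most $CN$. Each line gives $\Omega^{-1}\int|v|\le Cr_sN^{-1/3}$. Altogether
$$I\le(Cr_s)^mN^{(2\ell+1)/3}\le(Cr_s)^m(N^{2/3})^{\ell+1}.$$

5. *Counting.* At most $\binom{2m}{\ell}(2m)^{2m-\ell}\le C^mm!\,m^{m-\ell}$ permutations of $2m$ objects have $\ell$ cycles. The sum over connected diagrams with $m$ lines, divided by $m!$, is thus at most $[Cr_s(N^{2/3}+m)]^m$. There are fewer than $2^K$ ways to write $K$ as an ordered sum of component sizes. Inserting this in (10) proves (7).

For (8), let $e$ be a shortest lattice vector. Fix $4N$ disjoint pairs $\{k,k+e\}$ among the lowest $10N$ orbitals. Any determinant of $N-K$ spectators leaves at least $3N$ pairs empty. Among these there are at least $N^K$ sequences of distinct pairs $p_1,\dots,p_K$ with $|p_i-p_{i-1}|\ge2h$, the indices being cyclic.

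Let electron $i$ move from $p_i$ to $p_i+e$ at time $\tau_i$ and return at time $\tau_{i+1}$. For arbitrary times this is a closed path with $K$ kinks. Each kink has $gW\ge3g/4h^2$, and $D$ exceeds its spectator value by at most $CK$. Every such path is counted $K$ times. Hence $Z'_K\ge K^{-1}(cNg/h^2)^KZ_0(N-K)$, and (9) gives (8). ∎

Paths with of order $N$ kinks call for a different description. We call functions $n(k)$ and $\varphi(k)\ge0$ on $\mathbb R^3$ admissible if

$$\varphi^2\le n(1-n),\qquad\int n=\frac{4\pi}3,\qquad\int k^2n<\infty .$$

Let $\sigma(n,\varphi)$ be the entropy of the density matrix $\left(\begin{smallmatrix}n&\varphi\\ \varphi&1-n\end{smallmatrix}\right)$. With $k_4=k_1+k_2-k_3$, define

$$Q[\varphi]=\frac14\int W\prod_{i=1}^4\varphi(k_i)\,dk_1dk_2dk_3,\qquad \mathcal G_\gamma=\int(\sigma-\beta k^2n)\,dk+\beta\gamma Q. \tag{11}$$

**Lemma 3.** *If $\gamma\ge0$ is fixed, $N\to\infty$ and $N_B/N\to\infty$, then $h^3\ln\operatorname{Tr}e^{-\beta(T-A)}\to\sup\mathcal G_\gamma$, where the supremum is over admissible pairs.*

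The upper bound conditions on a measured subset of orbitals, an idea from product-state approximations [12,13]. It controls the quartic form by a Fourier norm, as is done for arithmetic progressions in Ref. [14].

*Proof.* In this proof constants may depend on $\gamma$. We begin with the upper bound.

1. *Truncation.* Let $\Gamma$ be the Gibbs state of $T-A$. The logarithm of the trace equals $S(\Gamma)-\beta\langle T-A\rangle$ and is at least $-CN$. Also $A\le T/4+CN$ by (4), and $S(\Gamma)-\beta\langle T\rangle/2\le CN$ by the Gibbs principle. Thus $\langle T\rangle\le CN$. By (4), replacing $A$ by $A_\delta$ costs $O(\delta^{1/2}N)$.

2. *Conditioning.* Regard each orbital as a qubit. On each of the $M\le C_\delta N$ orbitals with $|k|\le2/\delta$, perform the measurement with effects $(1+\bar zb+zb^\dagger)/4$ and outcomes $z\in\{\pm1,\pm i\}$. The mean outcome is $\langle b\rangle$. Since $W_\delta$ couples only distinct orbitals,
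$$\langle A_\delta\rangle=\mathbb E\,\mathcal A(z),\qquad\mathcal A(f)=\frac g4\operatorname{Re}\sum W_\delta\,\bar f_{k_1}\bar f_{k_2}f_{k_3}f_{k_4}.$$
Choose a uniformly random subset $J$ of $\lfloor\eta M\rfloor$ of these orbitals. For $k\notin J$, let $n_k$ and $\varphi_k$ be the expectations of $\hat n_k$ and $b_k$ conditioned on $J$ and $z_J$. These $n_k$ sum to a number between $N-|J|$ and $N$. On $J$ put $\varphi_k=0$, and give $n_k$ the common value in $[0,1]$ that makes $\sum_kn_k=N$.

   Discarding $J$ lowers the entropy by at most $|J|\ln2$. Conditioning lowers it on average by at most $|J|\ln4$. By subadditivity,
$$S(\Gamma)\le\mathbb E\sum_k\sigma(n_k,|\varphi_k|)+|J|\ln8 .$$
Moreover, $\mathbb E\sum_kk^2n_k\le\langle T\rangle+4|J|/\delta^2$.

3. *Decoupling.* For functions on the $M$ orbitals let $\|f\|=\sup_x|\sum_kf_ke^{ik\cdot x}|$, and put $y=(M/|J|)\,z\mathbf 1_J$. Apply Hoeffding's inequality for sampling without replacement [15] on a grid of polynomially many $x$. This gives $\mathbb E\|z-y\|\le C_{\delta,\eta}\sqrt{N\ln N}$. The vector $y$ is determined by $(J,z_J)$, and $\mathbb E[z|J,z_J]$ equals $\varphi$ outside $J$. By Jensen's inequality,
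$$\mathbb E\|z-\varphi\|\le2\,\mathbb E\|z-y\|+|J|\le\eta M+o(N).$$

   Now approximate $W_\delta$ uniformly within $\epsilon$ by a trigonometric polynomial in $k_1,k_2,k_3$. Let $f,f'$ have entries of modulus at most 1. For each monomial, the quadruple sum is the cell average of a product of four translated Fourier sums. Bound the factor containing $f-f'$ by $\|f-f'\|$, a second factor by $M$, and the other two together by $M$, using Parseval's identity. Since $gM^2\le C_\delta$,
$$|\mathcal A(f)-\mathcal A(f')|\le C_{\delta,\epsilon}\|f-f'\|+C_\delta\epsilon N .$$
Thus $\mathcal A(z)$ may be replaced by $\mathcal A(\varphi)\le\mathcal A(|\varphi|)$, at an expected cost $C_{\delta,\epsilon}\eta N+C_\delta\epsilon N+o(N)$. From now on we write $\varphi$ for $|\varphi|$.

4. *Smoothing.* The profile may still oscillate from site to site. Extend it by zero to the whole lattice. Average over $u$ in a centered lattice cube of small fixed side $a$:
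$$\bar n_k=\operatorname{av}_un_{k+u},\qquad\bar\varphi_k^2=\operatorname{av}_u\varphi_{k+u}^2 .$$
With $\lambda=(2n-1)^2+4\varphi^2\le1$ we have $\sigma=\ln2-\sum_{j\ge1}\lambda^j/[2j(2j-1)]$. So $\sigma$ is concave in $(n,\varphi^2)$, on a convex domain. Averaging therefore preserves the constraints and does not lower the entropy. It raises the kinetic energy by $O(a^2N)$.

   In $\mathcal A$, shift $k_1,k_3$ by $u$ and $k_2,k_4$ by an independent $u'$. This preserves momentum conservation, and it changes $W_\delta$ by an amount that tends to zero with $a$. By the Cauchy–Schwarz inequality, $\operatorname{av}_u\varphi_{k_1+u}\varphi_{k_3+u}\le\bar\varphi_{k_1}\bar\varphi_{k_3}$, and likewise for $k_2,k_4$. Hence $\mathcal A(\varphi)\le\mathcal A(\bar\varphi)+o_a(1)N$.

   Neighboring values of $\bar\varphi$ differ by $O(\sqrt{h/a})$. The piecewise constant extension of $(\bar n,\bar\varphi)$ is admissible and satisfies $h^3\mathcal A(\bar\varphi)\le\gamma Q[\bar\varphi]+o(1)$, uniformly in the profile.

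The upper bound follows on taking $N\to\infty$ and then $a,\eta,\epsilon,\delta\to0$, in this order.

For the lower bound take an admissible pair. Restrict it to $|k|\le\rho$, multiply it by $1-\theta$, and average it over lattice cells. Let $\Gamma$ be the product state with these values of $\langle\hat n_k\rangle$ and $\langle b_k\rangle$. The cell averages converge in $L^1$, and $\langle A\rangle\ge\langle A_\delta\rangle$ for every $\delta$. Hence $\liminf h^3[S(\Gamma)-\beta\langle T-A\rangle]$ is at least $\mathcal G_\gamma$, up to an error that vanishes as $\theta\to0$ and $\rho\to\infty$.

Decompose $\Gamma$ into sectors of fixed particle number $N'$. This preserves the mean energy and loses at most $O(\ln N)$ of entropy. The mean of $N'$ is at most $(1-\theta)N$ and its variance is at most $N$. The sectors $N'>N$ therefore contribute $o(N)$. In each other sector, add $N-N'$ electrons in fixed orbitals with $\rho+1<|k|<2\rho+2$. This leaves $S$ and $\langle A\rangle$ unchanged. The mean kinetic cost is at most $CN(\rho^2\theta+\int_{|k|>\rho}k^2n)+o(N)$. Now apply the Gibbs principle to each sector, and let $\theta\to0$ and then $\rho\to\infty$. ∎

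## 3 Finite temperature CPIMC results for $N$ spin polarized electrons

We first treat the direct method near its threshold. Let $\xi=\beta(k^2-\mu)$, with $\mu$ fixed by $\int(e^\xi+1)^{-1}dk=4\pi/3$. The entropy of an admissible pair relative to the ideal gas is

$$F=\int\big[\xi n-\sigma(n,\varphi)+\ln(1+e^{-\xi})\big]dk=\sup\mathcal G_0-\mathcal G_0 .$$

Define

$$\Phi(\gamma)=\frac3{4\pi}\sup\,(\beta\gamma Q-F),\qquad\gamma_c(\Theta)=\inf_{\varphi\ne0}\frac F{\beta Q}. \tag{12}$$

**Theorem 1.** *For every $\Theta>0$ we have $0<\gamma_c<\infty$. Let $N\to\infty$ and $N_B/N\to\infty$ at fixed $\gamma$, that is, at fixed $Nr_s$. Then*

$$-N^{-1}\ln\langle s\rangle\to\Phi(\gamma).$$

*(a) If $\gamma<\gamma_c$, then $\langle s\rangle=1-O(N^{-1})$ and $\langle K\rangle'=O(N^{-2/3})$.*

*(b) If $\gamma>\gamma_c$, then $\Phi(\gamma)\ge c(\gamma-\gamma_c)$ and $\liminf\langle K\rangle'/N\ge c$, with $c>0$ independent of $\gamma$.*

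*Proof.* The limit follows from Lemma 3, used at $\gamma$ and at $0$, together with (3) and (5).

For one qubit, apply the Gibbs principle to $\xi\hat n-\Delta(b+b^\dagger)$. Since $\ln\cosh\sqrt y$ is concave in $y$, the integrand of $F$ is at least $2\Delta\varphi-\Delta^2\tanh(\xi/2)/\xi$. Optimizing over $\Delta$ gives

$$F\ge\int\frac{\xi\,\varphi^2}{\tanh(\xi/2)}\,dk\ge c\int(1+k^2)\varphi^2\,dk .$$

The Schur test of Lemma 1, with integrals in place of sums, gives $Q\le C\int\varphi^2\int(1+|k|)\varphi^2$. As $\int\varphi^2\le4\pi/3$, it follows that

$$Q\le C\min(F^2,F^{1/2})\le CF .$$

So $\Phi$ is finite and $\gamma_c>0$. Any pair with $Q>0$ shows that $\gamma_c<\infty$. By definition $\Phi=0$ on $[0,\gamma_c]$.

For (b), take pairs with $F/\beta Q\to\gamma_c$. The bound $Q\le CF^2$ forces $Q\ge c$ along this sequence, so $\Phi(\gamma)\ge c(\gamma-\gamma_c)$. Next put $Z'(t)=\sum_Kt^KZ'_K=\operatorname{Tr}e^{-\beta(D-tA)}$. By (3) and Lemma 3,

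$$N^{-1}\ln[Z'(t)/Z_0]\to\Phi(t\gamma). \tag{13}$$

The function $\ln Z'(t)$ is convex in $t$, and its derivative at $t=1$ is $\langle K\rangle'$. Comparing with $t=\gamma_c/\gamma$ gives $\liminf\langle K\rangle'/N\ge\gamma\Phi(\gamma)/(\gamma-\gamma_c)\ge c\gamma_c$.

For (a), choose $\epsilon>0$ such that the bracket in (7) is at most $1/2$ for $K\le\epsilon N$ and large $N$. Then, for $j=2,3$,

$$\sum_{j\le K\le\epsilon N}KZ'_K/Z_0\le C(r_sN^{2/3})^j=O(N^{-j/3}).$$

For larger $K$ take $t=\gamma_c/\gamma>1$. By (13), $Z'_K\le t^{-K}Z'(t)=t^{-K}e^{o(N)}Z_0$, so these terms have an exponentially small sum. Negative weights require $K\ge3$, hence $1-\langle s\rangle\le2\sum_{K\ge3}Z'_K/Z_0$. Both claims follow. ∎

The mean number of kinks thus jumps from $o(1)$ to order $N$, which is the behavior reported in Ref. [5]. The transition belongs to the sampled system alone, since $\ln(Z/Z_{\rm id})$ stays bounded by (5).

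Any trial pair bounds $\gamma_c$ from above. For example, take $\varphi=\frac12e^{-\alpha k^2}$ and $n=\frac12(1-\sqrt{1-4\varphi^2})$, for which $\sigma=0$. In the variables of Lemma 1, the angular average of $W$ is $(uu')^{-1}\ln[(u^2+u'^2)/|u^2-u'^2|]$, which gives $Q=(\pi/\alpha)^{7/2}/64$. Expanding $n$ in Gaussians and normalizing gives $\alpha\approx0.261$, $Q\approx94$ and $\int k^2n\approx11.2$, compared with $4\pi/5$ for the Fermi sphere. As $\Theta\to0$, the threshold therefore lies below $Nr_s\approx9.3$. This is of the same order as the value $Nr_s\approx13$ observed for $N=33$, where $h\approx0.5$ is not yet small.

Far beyond the threshold the sampled system collapses, much like a gas of gravitating bosons [16].

**Theorem 2.** *For all $N\ge2$, $r_s$ and $\Theta>0$, the sign has a limit as $N_B\to\infty$, and this limit is at least $e^{-CN(1+\gamma^2)}$. Let $R=(N_B/N)^{1/3}$. If $\min(\gamma,R)$ exceeds a constant depending only on $\Theta$, then*

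$$-\ln\langle s\rangle\asymp N\gamma\min(\gamma,R). \tag{14}$$

*Proof.* By (4), $A\le T/2+CN(1+\gamma^2)$ and also $A\le C\gamma RN$. Together with (3) and (5), this gives the stated lower bounds on the sign. Enlarging the basis increases $Z$, by the min–max principle, and increases $Z'$, by adding paths. Both stay bounded, so they converge.

For the other direction, let $\rho=\min(c_1\gamma,R)$ with a small constant $c_1$. Take the equal superposition of all placements of $N$ hard-core bosons in the lowest $M=\lfloor\rho^3N\rfloor$ orbitals. In this state $\langle T\rangle\le C\rho^2N$ and

$$\langle b_1^\dagger b_2^\dagger b_3b_4\rangle=\binom{M-4}{N-2}\Big/\binom MN\ge cN^2/M^2 .$$

For large $\rho$ at least $cM^3$ quadruples have $W\ge c/\rho^2$. To see this, take $k_1,k_3$ near a point of modulus $\rho/2$ and $k_2,k_4$ near the opposite point. Hence $\langle A\rangle\ge cgN^2M/\rho^2\ge c\gamma\rho N$.

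For small $c_1$ this gives $\ln Z'\ge\beta\langle A-T\rangle\ge c\gamma\rho N$. On the other hand $\ln Z\le C(N+\gamma)$, which is negligible in comparison for large $\rho$. ∎

This proves that the sign converges with the basis size, as observed at high density in Ref. [3]. It also shows why the dependence on $N_B$ can be strong. At fixed density and large $N$, the quantity $-\ln\langle s\rangle$ grows as $r_sN^{5/3}N_B^{1/3}$ until $N_B\asymp r_s^3N^4$, and then saturates at order $r_s^2N^3$. In particular, the usual form $\langle s\rangle=e^{-\beta N(f-f')}$ does not hold with a finite free energy per particle $f'$.

We now show that the collapse can be excluded with a controlled error. Multiply the weight of every path by the kink potential

$$P_x(K)=e^{-x}\sum_{j\ge K}\frac{x^j}{j!}, \tag{15}$$

a smooth step at $K\approx x$. This changes only the acceptance ratios of the updates. The simulation then yields

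$$Z^{(x)}=\sum_KP_x(K)Z_K,\qquad E^{(x)}=-\partial_\beta\ln Z^{(x)},\qquad\langle s\rangle_x=\frac{Z^{(x)}}{\sum_KP_x(K)Z'_K},$$

where $E^{(x)}$ is the average of the usual energy estimator [3]. The choice (15) amounts to Borel's exponential summation [17], and resummation weights are familiar in diagrammatic Monte Carlo [18]. Its advantage here is that its error is controlled by the repulsive system alone.

**Theorem 3.** *Let $E$ be the exact energy in the given basis. The following statements hold uniformly in $N_B\ge10N$, and hence in the complete basis set limit.*

*(a) For every $r_s$ and $0<\epsilon\le\frac12$, the condition*

$$x\ge C_1(Nr_s+\ln N)+2\ln(1/\epsilon) \tag{16}$$

*implies $|Z^{(x)}/Z-1|\le\epsilon$ and $|E^{(x)}-E|\le\epsilon$.*

*(b) If $r_s(N^{2/3}+x)\le c$, then $1-\langle s\rangle_x\le Cr_s^3(N^{2/3}+x)^3$.*

*(c) If $N\ge N_0$, $C_2N^{-2/3}\le r_s\le1$ and (16) holds, then $\langle s\rangle_x\le e^{-\gamma}$.*

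*Here $C_1$ and $C_2$ depend only on $\Theta$.*

*Proof.* (a) The function $Z(t,\beta')=\operatorname{Tr}e^{-\beta'(D+tY)}=\sum_Kt^KZ_K(\beta')$ is entire in both variables. For a contour enclosing $0$ and $1$,

$$\sum_{K\le j}Z_K=\frac1{2\pi i}\oint Z(t,\beta')\,\frac{1-t^{-j-1}}{t-1}\,dt .$$

Averaging over $j$ with the weights $e^{-x}x^j/j!$ gives

$$\Delta(\beta'):=Z-Z^{(x)}=\frac1{2\pi i}\oint Z(t,\beta')\,\frac{e^{-x+x/t}}{t(t-1)}\,dt. \tag{17}$$

Let $\theta=c_2/[N(1+\gamma)]$ with a small constant $c_2$. Take the circle with diameter $[-\theta,2]$, and let $|\beta'-\beta|\le\theta$. On this circle $|t|\ge\theta$, $|t-1|\ge1$ and $\operatorname{Re}(1/t)\le\frac12$.

We use the inequality $|\operatorname{Tr}e^{-H_1-iH_2}|\le\operatorname{Tr}e^{-H_1}$ for Hermitian matrices [19]. Here $H_1=(\operatorname{Re}\beta')D+wY$ with $w=\operatorname{Re}(\beta't)\in[-C\theta,C]$. For $w\ge0$, (3) gives $wY\ge-C\gamma$. For $w<0$, (4) gives $wY\ge-C\theta\gamma(T+N)$. In both cases, for small $c_2$,

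$$H_1\ge\beta(1-1/N)T-C(1+\gamma).$$

By convexity of $\ln Z_{\rm id}$ in $\beta$, and by (5) at $\beta/2$ and $\beta$, we have $\operatorname{Tr}e^{-\beta(1-1/N)T}\le CZ_{\rm id}\le CZ$. Inserting these bounds in (17), and using Cauchy's estimate for the derivative, we obtain

$$|\Delta(\beta)|+|\partial_\beta\Delta(\beta)|\le C\theta^{-2}e^{C\gamma-x/2}Z .$$

Convexity of $\ln Z$ and (5) also give $|E|\le C(N+\gamma)$. Finally, $E^{(x)}-E=(\partial_\beta\Delta+E\Delta)/Z^{(x)}$. All prefactors are at most $e^{C(\gamma+\ln N)}$, which proves (a).

(b) We have $P_x(K)\le\min(1,x^K/K!)\le\min(1,ex/K)^K$. With (7) this gives

$$P_x(K)Z'_K\le Z_0\big[Cr_s(N^{2/3}+ex)\big]^K .$$

Only $K\ge3$ carries negative weight, and the series is geometric.

(c) Take $K=\lceil\gamma\rceil+1\le N/2$. For large $C_1$ we have $x\ge\max(2K,8)$, so $P_x(K)\ge\frac12$ by Chebyshev's inequality. By (a), (5) and (8),

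$$\langle s\rangle_x\le3e^{C\gamma}(c\,r_sN^{2/3})^{-K}.$$

This is at most $e^{-\gamma}$ if $C_2$ is large. ∎

For example, let $x=N^{2/3}$ and $r_s\le cN^{-2/3}$. For large $N$, the relative error of $Z$ and the error of the total energy are then below $\exp(-N^{2/3}/3)$, and $\langle s\rangle_x\ge1-Cr_s^3N^2\ge\frac12$. At the upper end of this range, the direct method in the complete basis has $-\ln\langle s\rangle\asymp N^{5/3}$ by Theorem 2.

In summary, direct CPIMC for the polarized electron gas has an asymptotically perfect sign below the threshold $\gamma_c(\Theta)$ of Eq. (12), and an exponentially small one above it. The cause is a first-order collapse of the sign-quenched ensemble. The potential (15) suppresses this collapse with a proven error bound and extends the accessible range from $r_s\sim N^{-1}$ to $r_s\sim N^{-2/3}$, beyond which its sign is lost as well. The theorems concern the sign and the bias, and do not bound the autocorrelation time of a particular set of updates. The constants have not been optimized, so the gain at a given moderate $N$ remains to be measured.
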